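\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bi}{\bar{i}}
\newcommand{\bj}{\bar{j}}
\newcommand{\bn}{\bar{n}}
\newcommand{\bo}{\bar{1}}
\newcommand{\bM}{\bar{M}}
\newcommand{\p}{\partial}
\newcommand{\ddb}{\partial\bar{\partial}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\fRe}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Complex Monge-Amp\`ere equations with boundary]
{A Short Proof of the Subsolution Theorem for \\
Complex Monge-Amp\`ere Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guan and Li that the Dirichlet
problem for the nondegenerate complex Monge-Amp\`ere equation on a compact
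Hermitian manifold has a smooth solution whenever it has a subsolution.
The boundary is arbitrary, and the right-hand side need not be monotone in
the unknown. After a change of background metric the solution is its own
boundary barrier, and the second order estimate follows by differentiating
the equation along affine holomorphic vector fields. No connection,
blow-up argument or degree theory is used.

{\bf Mathematics Subject Classification (2020).} 32W20, 35J96, 58J32, 53C55.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the solution of the Dirichlet problem
for complex Monge-Amp\`ere equations on Hermitian manifolds.

Throughout, $\bM = M \cup \p M$ is a compact connected complex manifold of
dimension $n \geq 2$ with nonempty smooth boundary, covered by holomorphic
charts up to the boundary. We are given a Hermitian metric $\omega$ and a
smooth real $(1,1)$-form $\chi$ on $\bM$, together with functions
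$\psi \in C^\infty(\bM \times \mathbb{R})$ and $\varphi \in C^\infty(\p M)$.
Write $\chi_u = \chi + \frac{\sqrt{-1}}{2}\ddb u$, and call
$u \in C^2(\bM)$ {\em admissible} if $\chi_u > 0$ on $\bM$. The problem is
\begin{equation}\label{DP}
 (\chi_u)^n = \psi(z,u)\,\omega^n \;\; \mbox{in $\bM$}, \qquad
 u = \varphi \;\; \mbox{on $\p M$}.
\end{equation}

Caffarelli, Kohn, Nirenberg and Spruck~\cite{CKNS} solved it on strongly
pseudoconvex domains of $\mathbb{C}^n$, and Cherrier and Hanani~\cite{CH}
on strongly pseudoconvex Hermitian manifolds. B.~Guan~\cite{Guan} showed
that in $\mathbb{C}^n$ a subsolution can take the place of pseudoconvexity.
The general result is due to Guan and Li~\cite[Theorem 1.1]{GL}, who state
it for $\ul{u} \in C^4(\bM)$.

\begin{theorem}\label{main}
Let $\psi > 0$. Assume that some admissible $\ul{u} \in C^{2,\gamma}(\bM)$,
$0 < \gamma < 1$, satisfies
\[ (\chi_{\ul{u}})^n \geq \psi(z,\ul{u})\,\omega^n \;\; \mbox{in $\bM$},
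   \qquad \ul{u} = \varphi \;\; \mbox{on $\p M$}. \]
Then \eqref{DP} has an admissible solution $u \in C^\infty(\bM)$ with
$u \geq \ul{u}$.
\end{theorem}

There is no condition on the shape of $\p M$, on the sign of $\chi$ or
$\psi_u$, or on strictness of the subsolution. As in the statement of
\cite[Theorem 1.1]{GL}, $\chi$ is a fixed form; the variants mentioned
elsewhere in the introduction of \cite{GL} are not considered here.

Later treatments include those of Boucksom~\cite{Boucksom} and of Phong,
Song and Sturm~\cite{PSS} in the K\"ahler case, and that of Collins and
Picard~\cite{CP} for Hessian equations with $\psi = \psi(z)$. At the
boundary these follow \cite{CKNS} and \cite{Guan}. In \cite{Boucksom} and
\cite{CP} the gradient is bounded by a blow-up argument, which requires
second order estimates of a precise scale. The proof below is shorter in
four places.

{\em The barrier.} The usual barrier is $u - \ul{u} + t\sigma - N\sigma^2$,
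where $\sigma$ is the distance to $\p M$, and it needs a separate lemma.
We choose the background metric once so that the unknown function is itself
a barrier (Lemma~\ref{normal}). That strict subsolutions give barriers goes
back to \cite{HRS} and \cite{GS}. The observation here is that strictness
is needed only on $\p M$, where it can always be arranged.

{\em The boundary estimates.} Differentiating the equation along a vector
field tangent to $\p M$ produces uncontrolled second derivatives. Since
\cite{CKNS} they have been absorbed by adding the square of a first
derivative to the test function. A holomorphic field produces no such terms
(Lemma~\ref{field}). Moreover, there are always enough holomorphic fields
tangent to $\p M$ up to an error $O(|z|^2)$, because every real linear
function is the real part of a complex linear one. The mixed and the double
normal estimates then follow from one linear comparison
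(Lemma~\ref{compare}). The real model for this is the use of infinitesimal
rotations in \cite{CNS} and \cite{ITW}. The closest complex precedent we
know is the work of Dinew and Sroka~\cite{DS}, who use affine fields in
specially adapted coordinates for the double normal estimate in the
degenerate, strongly pseudoconvex case; their mixed estimate keeps the
quadratic term. Our double normal estimate uses the minimum point argument
of Trudinger~\cite{Trudinger}, as \cite{GL} does.

{\em The global estimates.} These go back to Yau~\cite{Yau},
Cherrier~\cite{Cherrier}, Hanani~\cite{Hanani} and B\l ocki~\cite{Blocki}.
We obtain both from one test function by maximizing over directions, a
device of Pogorelov that is also used in \cite{HMW}. Only linear changes
of coordinates are made, so the curvature and torsion computations and the
special coordinates of \cite{GL} are not needed.

{\em Existence.} For general $\psi(z,u)$, Guan and Li appeal to degree
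theory. Our estimates allow the derivatives of the right-hand side to be as
large as those of the solution, and this makes the classical monotone
iteration converge smoothly. A related scheme on closed manifolds appears
in \cite{BLZ}.

Besides linear elliptic theory \cite{GT}, we quote only the Evans-Krylov
estimate for uniformly elliptic equations, in Safonov's form
(Theorem~\ref{EKS}). It is already known that such a version makes a
separate bound for the real Hessian unnecessary; see
\cite[Remark 5.3]{GL}, \cite{Wang} and \cite{CP}.

Section~\ref{P} normalizes the problem and states the a priori estimate.
Its proof occupies Section~\ref{G} (global estimates), Section~\ref{B}
(boundary estimates) and Section~\ref{R} (H\"older estimate for second
derivatives). Theorem~\ref{main} is deduced in Section~\ref{E}.

\section{Preliminaries}\label{P}

\subsection{Choice of the background metric}

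\begin{lemma}\label{normal}
There is an admissible $w \in C^\infty(\bM)$ such that $w < \ul{u}$ in $M$,
while $w = \varphi$ and $(\chi_w)^n > (\chi_{\ul{u}})^n$ on $\p M$.
\end{lemma}

\begin{proof}
Let $\rho$ be a smooth defining function for $\p M$, positive in $M$.
Replacing $\rho$ by $1 - e^{-N\rho}$ with $N$ large, we may assume that
$\sqrt{-1}\ddb\rho$ has negative trace with respect to $\chi_{\ul{u}}$ on
$\p M$. For small $\epsilon > 0$ the function $w_0 = \ul{u} - \epsilon\rho$
then has all the required properties except smoothness. Take smooth
$w_j \to w_0$ in $C^2(\bM)$. Subtracting an extension of
$w_j|_{\p M} - \varphi$ to a collar, we can arrange $w_j = \varphi$ on
$\p M$. Then $(w_j - w_0)/\rho \to 0$ uniformly, and $w = w_j$ will do for
large $j$.
\end{proof}

Put $f(z,t) = \log\big(\psi(z,w+t)\,\omega^n/(\chi_w)^n\big)$. From now on
we write $\omega$ for the metric $\chi_w$, and $u$, $\ul{u}$ for $u - w$,
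$\ul{u} - w$. Admissibility now means $\omega_u > 0$, and \eqref{DP} becomes
\begin{equation}\label{DP2}
 \cM(u) := \log\frac{(\omega_u)^n}{\omega^n} = f(z,u) \;\; \mbox{in $\bM$},
 \qquad u = 0 \;\; \mbox{on $\p M$}.
\end{equation}
By Lemma~\ref{normal},
\begin{equation}\label{sub}
 \cM(\ul{u}) \geq f(z,\ul{u}) \mbox{ and } \ul{u} > 0 \mbox{ in $M$},
 \qquad \ul{u} = 0 \mbox{ and } f(z,0) < 0 \mbox{ on $\p M$}.
\end{equation}

Write $\omega = \frac{\sqrt{-1}}{2} g_{i\bj}\, dz_i \wedge d\bar{z}_j$, and
let $H$ solve $g^{i\bj}H_{i\bj} = -n$ with $H = 0$ on $\p M$. An admissible
$u$ satisfies $g^{i\bj}u_{i\bj} > -n$, so $u \leq H$ if $u$ vanishes on
$\p M$. Thus every function in
\[ \cA = \{u \in C^4(\bM): \ \omega_u > 0, \ u \geq 0, \ u|_{\p M} = 0\} \]
satisfies
\begin{equation}\label{C0}
 0 \leq u \leq H \;\; \mbox{in $\bM$}, \qquad
 |\nabla u| \leq |\nabla H| \;\; \mbox{on $\p M$}.
\end{equation}

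\subsection{The a priori estimate}
Let $\|\cdot\|$ be the supremum norm on $\bM$. For $u \in \cA$,
$F = \cM(u)$ and a constant $B \geq 1$, consider the conditions
\begin{gather}
 \|F\| \leq B, \qquad F \leq -1/B \;\; \mbox{on $\p M$}, \label{H0}\\
 \|\nabla F\| \leq B\,(1 + \|\nabla u\|), \label{H1}\\
 \|\ddb F\| \leq B\,(1 + \|\ddb u\|). \label{H2}
\end{gather}

\begin{theorem}\label{apriori}
There are $C > 0$ and $\alpha \in (0,1)$, depending only on $(\bM,\omega)$
and $B$, with the following property. If $u \in \cA$ satisfies \eqref{H0}
and \eqref{H1}, then $\|\nabla u\| \leq C$. If it also satisfies
\eqref{H2}, then $\|u\|_{C^{2,\alpha}(\bM)} \leq C$.
\end{theorem}

Until the end of Section~\ref{R} we fix $u \in \cA$ satisfying \eqref{H0}
and \eqref{H1}. Positive constants $C$, $c$, the symbol $O(\cdot)$ and the
word ``bounded'' refer to bounds depending only on $(\bM,\omega)$ and $B$.

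\subsection{The linearized operator}
Fix a finite atlas. To work near a point $p$ we take a chart containing a
neighborhood of $p$ of fixed size, and make a complex affine change of
coordinates so that $p = 0$ and $g_{i\bj}(0) = \delta_{ij}$. A unitary
rotation remains at our disposal. The derivatives of $g_{i\bj}$ are bounded
in all these coordinates. All derivatives below are ordinary partial
derivatives. Set
\[ \fg_{i\bj} = g_{i\bj} + u_{i\bj}, \quad Lv = \fg^{i\bj}v_{i\bj}, \quad
   S = \fg^{i\bj}g_{i\bj}, \quad
   \langle \xi,\eta\rangle = \fg^{i\bj}\xi_i\overline{\eta_j}, \quad
   |\xi|_\fg^2 = \langle\xi,\xi\rangle, \]
where $\fg^{i\bj}\fg_{k\bj} = \delta_{ik}$. Then $\fg^{i\bj} = O(S)$ and
\begin{equation}\label{eq}
 \log\det\fg_{i\bj} = F + \log\det g_{i\bj}.
\end{equation}
The eigenvalues $\lambda_i$ of $\omega_u$ with respect to $\omega$ have
product $e^F$, and $S = \sum 1/\lambda_i$. Hence
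\begin{equation}\label{Lu}
 Lu = n - S, \qquad S \geq n e^{-F/n} \geq c,
\end{equation}
and at any point
\begin{equation}\label{equiv}
 \mbox{a bound for $S$ or for $\max\lambda_i$ implies }\;
 c\,\omega \leq \omega_u \leq C\omega.
\end{equation}

\begin{lemma}\label{field}
Let $Z = Z^k \p/\p z_k$, where the $Z^k$ are complex affine functions of
$z$ with bounded coefficients. Then $|L(Zu)| \leq |ZF| + CS$.
\end{lemma}

\begin{proof}
As $Z$ is holomorphic, $(Zu)_{i\bj} = Z(u_{i\bj}) + (\p_i Z^k)u_{k\bj}$.
Substituting $u_{i\bj} = \fg_{i\bj} - g_{i\bj}$ gives
\[ L(Zu) = Z\log\det\fg_{i\bj} + \p_k Z^k
   - \fg^{i\bj}\big(Zg_{i\bj} + (\p_i Z^k)g_{k\bj}\big). \]
Now use \eqref{eq} and $S \geq c$.
\end{proof}

\section{Global estimates for $\nabla u$ and $\ddb u$}\label{G}

Let $\Theta_{i\bj}$ be either $u_i u_{\bj}$ or $\fg_{i\bj}$, and let
$\lambda(z)$ be its largest eigenvalue with respect to $g_{i\bj}$. For a
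constant $A \geq \max H$ to be chosen, let $p$ be a maximum point of
$\lambda\, e^{(A-u)^2/2}$ on $\bM$. By \eqref{C0},
\begin{equation}\label{max}
 \|\lambda\| \leq e^{A^2/2}\lambda(p).
\end{equation}
So it is enough to bound $\lambda(p)$, and we may assume
$\lambda(p) \geq 1$.

Suppose $p$ is an interior point. Rotate the coordinates so that
$\Theta_{i\bj}(p)$ is diagonal with $\Theta_{1\bo}(p) = \lambda(p)$, and let
$W = \Theta_{1\bo}$ near $p$. Since $W/g_{1\bo} \leq \lambda$ with equality
at $p$, the function
\[ \log W - \log g_{1\bo} + \tfrac12 (A-u)^2 \]
has a local maximum at $p$. Put $a = A - u(p)$ and $E = \p g_{1\bo}(p)$.
Using \eqref{Lu} we find that, at $p$,
\begin{gather}
 \p\log W = a\,\p u + E, \qquad E = O(1), \label{first}\\
 L\log W + (a - C_0)S + |\p u|_\fg^2 \leq na. \label{second}
\end{gather}
The constant $C_0$, like $C_1$ and $C_2$ below, is independent of $A$.

\begin{proposition}\label{grad}
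$\|\nabla u\| \leq C$. Consequently $\|\nabla F\| \leq C$.
\end{proposition}

\begin{proof}
Take $\Theta_{i\bj} = u_i u_{\bj}$. If $p \in \p M$, use \eqref{C0}.
Otherwise $W = |u_1|^2$, and $u_j(p) = 0$ for $j > 1$. We compute at $p$.
Let $\xi_i = u_{1i}/u_1$ and $\eta_i = u_{\bo i}/u_{\bo}$. Then
$\xi + \eta = \p\log W$ and
\[ L\log W = 2\fRe\frac{Lu_1}{u_1} - 2\fRe\langle\xi,\eta\rangle. \]
The key fact is that
\[ \langle\p u,\eta\rangle = \fg^{1\bj}u_{1\bj}
   = \fg^{1\bj}(\fg_{1\bj} - g_{1\bj}) = 1 - \fg^{1\bo} \leq 1. \]
Since $\xi = a\,\p u + E - \eta$ by \eqref{first}, it gives
\[ -2\fRe\langle\xi,\eta\rangle
   \geq 2|\eta|_\fg^2 - 2\fRe\langle E,\eta\rangle - 2a
   \geq -\tfrac12|E|_\fg^2 - 2a. \]
By Lemma~\ref{field} with $Z = \p/\p z_1$, and since $|u_1| \geq 1$, we get
$L\log W \geq -2|F_1/u_1| - C_1 S - 2a$. Choose
$A = \max H + C_0 + C_1 + 1$. Then \eqref{second} yields
\[ S + \fg^{1\bo}W \leq (n+2)A + 2|F_1/u_1|. \]
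The right side is bounded, by \eqref{H1} and \eqref{max}. So $S$ is bounded,
$\fg^{1\bo} \geq c$ by \eqref{equiv}, and therefore $W \leq C$.
\end{proof}

\begin{proposition}\label{hess}
If \eqref{H2} holds, then $\|\ddb u\| \leq C(1 + \max_{\p M}|\ddb u|)$.
\end{proposition}

\begin{proof}
Take $\Theta_{i\bj} = \fg_{i\bj}$, so that $W = \fg_{1\bo}$. We may assume
that $p$ is interior, and we compute there. Applying $\p_1\p_{\bo}$ to
\eqref{eq},
\[ \sum_i \fg^{i\bi}\,\p_1\p_{\bo}\fg_{i\bi}
   = \sum_{i,j}\fg^{i\bi}\fg^{j\bj}|\p_1\fg_{i\bj}|^2 + F_{1\bo} + O(1). \]
Partial derivatives of $u$ commute, so
$\p_1\p_{\bo}\fg_{i\bi} = W_{i\bi} + O(1)$ and
$\p_1\fg_{i\bo} = W_i + T_i$, where
$T_i = \p_1 g_{i\bo} - \p_i g_{1\bo} = O(1)$. Keeping only the terms with
$j = 1$,
\[ LW \geq \frac{|\p W + T|_\fg^2}{W} + F_{1\bo} - CS. \]
By \eqref{first} and Proposition~\ref{grad} it follows that
\[ W\,L\log W = LW - \frac{|\p W|_\fg^2}{W}
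   \geq 2\fRe\langle\p\log W,T\rangle + F_{1\bo} - CS
   \geq F_{1\bo} - C_2(1+a)S. \]
Choose $A = \max H + C_0 + 2$. Either $W \leq C_2(1+A)$ and we are done, or
\eqref{second} yields $S \leq nA + |F_{1\bo}|/W$. In the second case $S$ is
bounded by \eqref{H2} and \eqref{max}, and $W \leq C$ by \eqref{equiv}.
\end{proof}

\section{Second derivatives on the boundary}\label{B}

In this section we prove
\begin{equation}\label{bdry}
 \max_{\p M}|\ddb u| \leq C.
\end{equation}
Let $\sigma$ be the distance to $\p M$ and $\nu$ the inner unit normal. On
$\p M$ we have $du = u_\nu\,d\sigma$ and $0 \leq u_\nu \leq C$. Given
$p \in \p M$, rotate the coordinates $z_j = x_j + \sqrt{-1}y_j$ so that
$\sigma = x_n + O(|z|^2)$, and let
$\Omega_\delta = \{z \in \bM: |z| < \delta\}$.

By \eqref{H0} and Proposition~\ref{grad} we can fix a small $\delta$,
depending only on $(\bM,\omega)$ and $B$, such that on
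$\overline{\Omega}_\delta$ the function $\sigma$ is smooth,
$\sigma_{x_n} \geq \frac12$ and $F \leq -\frac{1}{2B}$. Then \eqref{Lu} gives
$n \leq e^{-1/(2nB)}S$, and so $u$ is a barrier:
\begin{equation}\label{barrier}
 u \geq 0, \qquad Lu \leq -cS \;\; \mbox{in $\Omega_\delta$}.
\end{equation}
We write $D^2u$ for the real Hessian of $u$ at $0$ in these coordinates.

\begin{lemma}\label{compare}
Let $Y = Z + \bar{Z}$ with $Z$ as in Lemma~\ref{field}, and let $\phi$ be
bounded in $C^2(\overline{\Omega}_\delta)$. If $Yu \leq \phi$ on
$\p M \cap \Omega_\delta$ with equality at $0$, then
$D^2u\,(Y(0),\p/\p x_n) \leq C$.
\end{lemma}

\begin{proof}
Let $\Phi = Yu - \phi - K_1|z|^2 - K_2 u$ with $K_1, K_2 > 0$. Then
$\Phi \leq 0$ on $\p M \cap \Omega_\delta$. Since $Yu - \phi$ is bounded and
$u \geq 0$, we can fix $K_1$ so that $\Phi \leq 0$ on $\{|z| = \delta\}$
too. By Lemma~\ref{field} and \eqref{barrier},
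$L\Phi \geq (cK_2 - C - CK_1)S > 0$ for $K_2$ large. The maximum principle
gives $\Phi \leq 0$ in $\Omega_\delta$. As $\Phi(0) = 0$, we have
$\Phi_{x_n}(0) \leq 0$, that is,
$(Yu)_{x_n}(0) \leq \phi_{x_n}(0) + K_2u_\nu(0) \leq C$. Finally,
$(Yu)_{x_n}(0) = D^2u\,(Y(0),\p/\p x_n) + O(1)$.
\end{proof}

{\em Tangential derivatives.} The function $u - u_\nu(p)\sigma$ vanishes on
$\p M$ and has a critical point at $p$. Hence
\begin{equation}\label{tan}
 D^2u = u_\nu(p)\,D^2\sigma = O(1) \;\;
 \mbox{on $T_p\p M \times T_p\p M$}.
\end{equation}

{\em Mixed derivatives.} Let $\tau \in T_p\p M$ be a real unit vector,
extended with constant coefficients. The real function $\tau\sigma$ vanishes
at $0$, so $\tau\sigma = \fRe\ell(z) + O(|z|^2)$ for a complex linear form
$\ell$ with bounded coefficients. Set
\[ Y = \tau - \ell\,\frac{\p}{\p z_n}
        - \bar{\ell}\,\frac{\p}{\p\bar{z}_n}. \]
This field has the form required in Lemma~\ref{compare}, and $Y(0) = \tau$.
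Since $\sigma_{z_n}(0) = \frac12$, we have $Y\sigma = O(|z|^2)$. Thus
$|Yu| = u_\nu|Y\sigma| \leq C|z|^2$ on $\p M \cap \Omega_\delta$.
Lemma~\ref{compare}, applied to $\pm Y$ and $\phi = C|z|^2$, gives
\begin{equation}\label{mixed}
 |D^2u\,(\tau,\p/\p x_n)| \leq C.
\end{equation}

{\em The double normal derivative.} By \eqref{tan} and \eqref{mixed}, every
entry of $\{\fg_{i\bj}(p)\}$ other than $\fg_{n\bn}$ is bounded. Expanding
the determinant at $p$,
\begin{equation}\label{expand}
 e^F = \fg_{n\bn}\det\{\fg_{i\bj}\}_{i,j<n} + O(1).
\end{equation}
Let $m > 0$ be the minimum of $\fg_{i\bj}\zeta^i\overline{\zeta^j}$ over all
points of $\p M$ and all unit $(1,0)$-vectors $\zeta$ there with
$\zeta\sigma = 0$. The minor in \eqref{expand} is at least $m^{n-1}$, so
\eqref{bdry} is a consequence of the next result.

\begin{proposition}
$m \geq c$.
\end{proposition}

\begin{proof}
We may assume $m < \frac12$. Take $p$ to be a point where $m$ is attained,
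and rotate $z_1,\ldots,z_{n-1}$ so that it is attained by $\p/\p z_1$. On
$\Omega_\delta$ let $\zeta$ be the unit field in the direction of
$\sigma_{z_n}\p/\p z_1 - \sigma_{z_1}\p/\p z_n$, and put
$\kappa = -\sigma_{i\bj}\zeta^i\overline{\zeta^j}$. The function $\kappa$ is
bounded in $C^2$. By \eqref{tan}, applied at each boundary point,
\[ 1 - u_\nu\kappa = \fg_{i\bj}\zeta^i\overline{\zeta^j} \geq m
   \;\; \mbox{on $\p M \cap \Omega_\delta$, with equality at $0$}. \]
In particular $u_\nu\kappa > \frac12$ at $0$, so $\kappa(0) \geq c$. After
decreasing $\delta$ by a controlled factor, $\kappa \geq c/2$ on
$\Omega_\delta$. Therefore
\[ u_{x_n} = u_\nu\sigma_{x_n}
   \leq \phi := \frac{(1-m)\,\sigma_{x_n}}{\kappa}
   \;\; \mbox{on $\p M \cap \Omega_\delta$, with equality at $0$}. \]
Lemma~\ref{compare} with $Y = \p/\p x_n$ gives $u_{x_nx_n}(0) \leq C$. So
$\fg_{n\bn}(p) = 1 + \frac14(u_{x_nx_n} + u_{y_ny_n})(0)$ is bounded as
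well, and $\omega_u \leq C\omega$ at $p$. By \eqref{equiv},
$m = \fg_{1\bo}(p) \geq c$.
\end{proof}

\section{H\"older estimates for second derivatives}\label{R}

We use the following form of the estimates of Evans~\cite{Evans} and
Krylov~\cite{Krylov}.

\begin{theorem}[Safonov~\cite{Safonov}]\label{EKS}
Let $D \subset \mathbb{R}^d$ be a bounded smooth domain. Let $\{L_\theta\}$
be a family of operators $a_\theta^{kl}\p_k\p_l$ whose coefficient matrices
are constant and symmetric, with eigenvalues in $[\mu,1/\mu]$, $\mu > 0$.
There are $\alpha = \alpha(d,\mu) \in (0,\frac12)$ and $K = K(d,\mu,D)$ such
that, if $v \in C^3(\bar{D})$ satisfies
\[ \inf_\theta\,(L_\theta v - q_\theta) = 0 \;\; \mbox{in $D$}, \qquad
   v = 0 \;\; \mbox{on $\p D$}, \]
then $\|v\|_{C^{2,\alpha}(\bar{D})} \leq
K\sup_\theta\|q_\theta\|_{C^\alpha(\bar{D})}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{apriori}]
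The gradient bound is Proposition~\ref{grad}. Assume \eqref{H2}. By
Proposition~\ref{hess}, \eqref{bdry} and \eqref{equiv}, we have
$c\,\omega \leq \omega_u \leq C\omega$ on $\bM$. In particular
$g^{i\bj}u_{i\bj}$ is bounded, so $u$ is bounded in $C^{1,1/2}(\bM)$ by the
linear $W^{2,q}$ estimates.

Following Gaveau~\cite{Gaveau}, we write the equation in Bellman form. For
a positive Hermitian matrix $\theta$ of determinant $1$, the
arithmetic-geometric mean inequality gives
$\theta^{i\bj}\fg_{i\bj} \geq n(\det\fg_{i\bj})^{1/n}$, with equality when
$\theta^{i\bj}$ is proportional to $\fg^{i\bj}$. Thus in each chart
\[ \min_\theta\,(\theta^{i\bj}u_{i\bj} - r_\theta) = 0, \qquad
   r_\theta = n(e^F\det g_{i\bj})^{1/n} - \theta^{i\bj}g_{i\bj}, \]
where $\theta$ ranges over those matrices of determinant $1$ with
eigenvalues in a fixed interval $[c,C]$. The $r_\theta$ are bounded in $C^1$.

Let $\beta \geq 0$ be a smooth cutoff function supported in the chart.
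Choose a smooth domain $D \subset M$ in the chart such that $\bar{D}$
contains the support of $\beta$ and $\beta = 0$ on $\p D \setminus \p M$.
Then $v = \beta u$ vanishes on $\p D$, and
$\min_\theta(\theta^{i\bj}v_{i\bj} - q_\theta) = 0$ with
\[ q_\theta = \beta r_\theta
   + \theta^{i\bj}(\beta_iu_{\bj} + u_i\beta_{\bj} + u\beta_{i\bj}). \]
The $q_\theta$ are bounded in $C^{1/2}$, so Theorem~\ref{EKS} bounds
$\beta u$ in $C^{2,\alpha}$. A partition of unity finishes the proof.
\end{proof}

\section{Existence}\label{E}

Let $\Lambda > 0$. If $u$ and $v$ are admissible and agree on $\p M$, then
\begin{equation}\label{cp}
 \cM(u) - \Lambda u \leq \cM(v) - \Lambda v \;\; \mbox{in $M$}
 \quad\Longrightarrow\quad u \geq v.
\end{equation}
Indeed, at a negative minimum of $u - v$ we would have $\cM(u) \geq \cM(v)$
and $-\Lambda u > -\Lambda v$.

\begin{lemma}\label{solve}
If $h \in C^{2,\gamma}(\bM)$ and $h < 0$ on $\bM$, there is $u \in \cA$ with
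$\cM(u) - \Lambda u = h$.
\end{lemma}

\begin{proof}
Let $I$ be the set of $t \in [0,1]$ for which $\cM(u) - \Lambda u = th$ has
an admissible solution $u \in C^{4,\gamma}(\bM)$ vanishing on $\p M$. It
contains $0$, with $u = 0$. It is open by the implicit function theorem,
since $L - \Lambda$ is invertible under Dirichlet conditions. By \eqref{cp}
with $v = 0$, these solutions lie in $\cA$. For $t \geq t_0 > 0$, the
function $F = \Lambda u + th$ satisfies \eqref{H0}--\eqref{H2} with $B$
independent of $t$. Theorem~\ref{apriori} and the Schauder estimates then
bound $u$ in $C^{4,\gamma}(\bM)$, and $\omega_u \geq c\,\omega$ by
\eqref{equiv}. So $I$ also contains its positive limit points, and
$I = [0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We solve \eqref{DP2}. Put $h(z,t) = f(z,t) - \Lambda t$, with $\Lambda$ so
large that $h$ is nonincreasing in $t \in [0,\max H]$ and $h(z,\ul{u}) < 0$
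on $\bM$. The second requirement can be met because, by \eqref{sub},
$f(z,\ul{u}) < 0$ near $\p M$ and $\ul{u} > 0$ in $M$.

Starting from $u_0 = \ul{u}$, define $u_k \in \cA$ by
\begin{equation}\label{iter}
 \cM(u_k) - \Lambda u_k = h(z,u_{k-1}).
\end{equation}
To see that this is possible, suppose that $\ul{u} \leq u_{k-1} \leq H$ and
\[ \cM(u_{k-1}) - \Lambda u_{k-1} \geq h(z,u_{k-1}), \]
as is the case for $k = 1$. Then $h(z,u_{k-1}) \leq h(z,\ul{u}) < 0$, and
Lemma~\ref{solve} provides $u_k$. By \eqref{cp} and \eqref{C0},
$u_{k-1} \leq u_k \leq H$. Hence
$\cM(u_k) - \Lambda u_k \geq h(z,u_k)$, and the induction continues.

In what follows constants are independent of $k$. The functions
\[ F_k = \cM(u_k) = f(z,u_{k-1}) + \Lambda(u_k - u_{k-1}) \]
are uniformly bounded and equal $f(z,0) < 0$ on $\p M$, so \eqref{H0} holds
uniformly. Also
\[ \|\nabla F_k\| \leq C(1 + \|\nabla u_k\| + \|\nabla u_{k-1}\|). \]
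For each $k$, either $\|\nabla u_k\| \leq \|\nabla u_{k-1}\|$, or \eqref{H1}
holds with a fixed $B$ and Theorem~\ref{apriori} applies. In both cases
$\|\nabla u_k\| \leq \max\{C,\|\nabla u_{k-1}\|\}$. So the gradients are
uniformly bounded, and \eqref{H1} holds uniformly for all $k$. It follows
that
\[ \|\ddb F_k\| \leq C(1 + \|\ddb u_k\| + \|\ddb u_{k-1}\|), \]
and the same alternative gives
$\|\ddb u_k\| \leq \max\{C,\|\ddb u_{k-1}\|\}$. Thus \eqref{H2} too holds
uniformly for all $k$, and $\|u_k\|_{C^{2,\alpha}(\bM)} \leq C$ by
Theorem~\ref{apriori}.

The increasing sequence $u_k$ therefore converges in $C^2(\bM)$ to a
function $u \in C^{2,\alpha}(\bM)$ with $u \geq \ul{u}$ and $u = 0$ on
$\p M$. In the limit \eqref{iter} gives $\omega_u \geq 0$ and
$(\omega_u)^n = e^{f(z,u)}\omega^n$. So $u$ is an admissible solution of
\eqref{DP2}, and it is smooth on $\bM$ by Schauder theory. The function
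$u + w$ solves \eqref{DP}.
\end{proof}

\end{document}
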